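# Hack's law in optimal channel networks: A stream capture approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hack's law asserts that the length of the main stream of a river basin grows as a power of its area. The best known physical model for it is the optimal channel network. This is a spanning forest selected by the energy $\sum_x A(x)^\gamma$, where $A(x)$ is the area drained through $x$ and $0<\gamma<1$. The exponents of its ground state were predicted by Maritan et al. [*Science* **272** (1996) 984–986]. We prove that the exponent of Hack's law is $1/2$ in the plane, and $1/D$ on any graph with volume growth $r^D$, $D>1$. This holds for every $\gamma$, at every finite temperature, under arbitrary bounded heterogeneity, and for all large sub-basins simultaneously. We also find the tails of area and length up to constants. For $\gamma\ge 1-1/d$, which includes the physical case $d=2$, $\gamma=1/2$, we show that the network on $\mathbb Z^d$ is a single tree. The proofs rest on a multiscale argument which finds, near any basin that is too long, a stream whose capture lowers the energy.

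## 1. Introduction

The quantitative study of drainage basins rests on a few empirical power laws, the best known of which is due to Hack [11]. It relates the length $l$ of the longest stream of a basin to the area $a$ of the basin by
$$l\sim a^{\eta},\tag{1}$$
with $\eta\approx0.6$ in Hack's data. Basins of a fixed shape with rectifiable streams would give $\eta=1/2$. Much of the theory of river networks asks which mechanisms produce a larger value (see Rodríguez-Iturbe and Rinaldo [19]).

Randomness is one such mechanism. Roy, Saha and Sarkar [21] used the Brownian web to prove that $\eta=2/3$ in Howard's model. The tail estimates of Balázs, Basu and Bhattacharjee [2] for the geodesic tree of exponential last passage percolation correspond to $\eta=3/5$. The planar uniform spanning tree corresponds to $\eta=5/8$ (see Manna, Dhar and Majumdar [14] and Kenyon [13]). In none of these models does the amount of water in a channel affect its course.

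The other main proposal is optimality. In the *optimal channel network* of Rodríguez-Iturbe et al. [20] (see also Howard [12]), each site of a lattice passes its water to a neighbour. A link which drains an area $A$ dissipates energy $A^\gamma$, and the network tends to minimize the total dissipation. The value used for rivers is $\gamma=1/2$. In this paper we determine the Hack exponent of this model, both for the minimizers and for the Gibbs measures.

Maritan et al. [15] and Colaiori et al. [8] derived $\eta=1/2$ for the minimizers from a finite-size scaling ansatz. Rinaldo et al. [18] argued that temperature should be irrelevant, because the total entropy grows more slowly than the total energy. That comparison has only a logarithmic margin at $\gamma=1/2$, has none for $\gamma<1/2$, and does not see individual sub-basins. On the rigorous side, Balister et al. [3] found the minimum energy up to a constant factor.

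In the continuum, the minimizers are the branched transport networks that originate with Gilbert [10] (see Bernot, Caselles and Morel [4]). For $\gamma>1-1/d$, the estimates of Santambrogio [22] and of Brancolini and Solimini [6, 7] bound the length of an optimal branch in terms of its mass. The case of rivers is the borderline $\gamma=1-1/d$, at which the continuum energy becomes infinite. For a related model, Aldous [1] singled out the structure of the optimum at this borderline as a challenging problem. We know of no earlier proof of Hack's law for $\gamma\le 1-1/d$, or at positive temperature for any $\gamma\in(0,1)$.

We now describe the model formally. Fix $0<\gamma<1$, $D>1$ and $\kappa\ge2$. Let $G=(V,E)$ be a finite connected graph whose closed balls in the graph distance satisfy
$$\#B(x,r)\le\kappa r^D\quad(r\ge1),\qquad \#B(x,r)\ge\kappa^{-1}r^D\quad(1\le r\le\operatorname{diam}G).\tag{2}$$
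A *terrain* is such a graph together with a nonempty set $S\subset V$ of *outlets*, a rainfall $\rho:V\to[1,\kappa]$, and a weight $w(e)\in[1,\kappa]$ for each arc (oriented edge) $e$. Cubes and tori in $\mathbb Z^d$ satisfy (2) with $D=d$.

A *network* is a map $h:V\setminus S\to V$ such that $h(x)$ is a neighbour of $x$ and every orbit reaches $S$. Let $\pi(x)=\{x,h(x),h^2(x),\dots\}\setminus S$ be the stream starting at $x$. For $x\notin S$, define the basin, its area and its length by
$$\mathcal C(x):=\{y:x\in\pi(y)\},\qquad A(x):=\sum_{y\in\mathcal C(x)}\rho(y),$$
$$L(x):=1+\max\{k:h^k(y)=x\text{ for some }y\}.$$
For $x\in S$ we set $\pi(x)=\varnothing$ and $A(x)=\infty$. Since $\mathcal C(x)\subseteq B(x,L(x))$, every network satisfies
$$A(x)\le\kappa^2L(x)^D,\qquad x\notin S.\tag{3}$$

The energy, and the Gibbs measure at inverse temperature $\beta$, are
$$H(h):=\sum_{x\notin S}w(x,h(x))A(x)^\gamma,\qquad \mathbb P_\beta(h)\propto\nu(h)e^{-\beta H(h)}.$$
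Here $\nu$ is any positive weight with $\nu(h)\le\kappa^k\nu(h')$ whenever $h$ and $h'$ differ at $k$ sites. The standard choice is $\nu\equiv1$, but a preferred direction of flow is also allowed. By $\mathbb P_\infty$ we mean any probability measure on the minimizers of $H$. Gibbs measures on drainage networks go back to Troutman and Karlinger [23].

Our main result says that (3) can be reversed.

**Theorem 1.1.** *Let $1<\alpha<1+\gamma$. There are constants $K$ and $C_0$, depending only on $D,\kappa,\gamma,\alpha$, such that for every terrain, every $\beta\in(0,\infty]$, every $x\notin S$ and every $l\ge1$,*
$$\mathbb P_\beta\bigl(L(x)=l,\ L(x)>KA(x)^{1/D}\bigr)\le\exp(C_0l-\beta l^\alpha).$$

Note that $K$ does not depend on $\beta$. The temperature enters only through the scale beyond which the bound is effective. A union bound gives the following.

**Corollary 1.1.1.** *The inequalities*
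$$\kappa^{-2/D}A(x)^{1/D}\le L(x)\le KA(x)^{1/D}$$
*hold*

(i) *for every $x\notin S$, in every minimizer of $H$;*

(ii) *for all $x\notin S$ with $L(x)\ge C(\log\#V)^{1/\alpha}$, with $\mathbb P_\beta$-probability at least $1-1/\#V$. Here $C$ depends only on $D,\kappa,\gamma,\alpha$ and $\beta$.*

By (2), such a basin has length comparable to its diameter, and it fills a fixed fraction of a ball of that radius. So its main stream is not fractal and its shape is not elongated.

Our next result gives the distributions of area and length. Let $X$ be a uniform site of $V$, independent of the network. Let $R$ be the largest integer such that at least half of the sites are at distance at least $R$ from $S$. For a cube with outlets on its boundary, $R$ is comparable to the side.

**Theorem 1.2.** *For $\beta\in(0,\infty]$ there are positive constants $c$ and $C$, depending only on $D,\kappa,\gamma,\beta$, such that*

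(i) $c\,a^{-(D-1)/D}\le\mathbb P_\beta(X\notin S,\ A(X)\ge a)\le C\,a^{-(D-1)/D}$ *for $1\le a\le cR^D$;*

(ii) $c\,l^{-(D-1)}\le\mathbb P_\beta(X\notin S,\ L(X)\ge l)\le C\,l^{-(D-1)}$ *for $1\le l\le cR$.*

*The upper bounds hold for all $a,l\ge1$.*

For $D=2$ these are the exponents predicted for the ground state in [8, 15]. By a theorem of Bramson, Zeitouni and Zerner [5], the tail $l^{-(d-1)}$ is the lightest possible for a stationary forest of infinite trees spanning $\mathbb Z^d$.

Simulations which change one link at a time give exponents close to those observed in nature. Rigon, Rodríguez-Iturbe and Rinaldo [17] attribute this to trapping in local minima of $H$. The following deterministic result says which moves remove such traps.

**Theorem 1.3.** *Let $\alpha$ and $K$ be as in Theorem 1.1, and let $h$ be any network. If $L(x)>t:=KA(x)^{1/D}$, then the energy can be lowered by at least $t^\alpha$ by changing $h$ at no more than $8t$ sites, all lying on one shortest path of $G$.*

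Thus a network which is stable under changes of $\ell$ links along a path obeys Hack's law with exponent $1/D$ up to areas of order $\ell^D$. Stability under changes of a single link is not enough for large areas (see Remark 3.3).

We next consider infinite volume. Take the torus $\mathbb T_n=(\mathbb Z/n\mathbb Z)^d$, $d\ge2$, with one outlet and $\rho\equiv w\equiv\nu\equiv1$. Shift a sample of $\mathbb P_\beta$ by a uniform vector, give the outlet an arbitrary outgoing link, and extend periodically to $\mathbb Z^d$. Let $\mathbb P$ be any subsequential weak limit as $n\to\infty$.

**Theorem 1.4.** *Let $d\ge2$ and $\beta\in(0,\infty]$. Theorems 1.1 and 1.2 hold for $\mathbb P$, with $D=d$, $X=0$ and $R=\infty$. Moreover, almost surely:*

(i) *the network consists of finitely many trees, and all its basins are finite;*

(ii) *if $\gamma\ge1-1/d$, it consists of a single tree.*

In contrast, Howard's model has infinitely many trees for $d\ge4$ (Gangopadhyay, Roy and Sarkar [9]). So does the uniform spanning forest for $d\ge5$ (Pemantle [16]).

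At the borderline value of $\gamma$, the amplitude in Theorem 1.2(i) has a logarithmic mean, and this mean does not depend on the temperature.

**Theorem 1.5.** *Let $\gamma=1-1/d$. There is $c_d\in(0,\infty)$, depending only on $d$, with the following property. For $\beta\in(0,\infty]$, for $n$ a power of $2$ and for $1\le a\le n^d$, the model on $\mathbb T_n$ satisfies*
$$\Bigl|\int_1^a s^{1-1/d}\,\mathbb P_\beta\bigl(s<A(X)<\infty\bigr)\frac{ds}{s}-c_d\log a\Bigr|\le C(d,\beta).$$
*Moreover, $\min H=(d-1)c_d\,n^d\log n+O(n^d)$ for these $n$.*

The conditions $\beta>0$ and $\gamma<1$ are both needed. At $\beta=0$, with $\nu\equiv1$, the model is the uniform spanning tree. For $\gamma=1$, on a homogeneous square with a corner outlet, the minimizers are the shortest-path trees. The uniform measure on them is Scheidegger's model of coalescing random walks [8], which belongs to the Brownian web class studied in [21].

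Our results show that the energy principle, in equilibrium on a planar lattice, cannot produce Hack's value $0.6$ at large scales for any $\gamma\in(0,1)$ and $\beta>0$. They do not determine the exponents of the metastable states reached by a particular dynamics. We also leave open whether Theorem 1.4(ii) holds for $\gamma<1-1/d$.

In the next section we define the capture of one stream by another and estimate its gain in energy. The variations used there are modelled on standard ones in branched transport [4, 6, 7, 22]. The main new step is in Section 3. It shows that near an overlong basin of length $l$ there is a capture which gains energy of order nearly $l^{1+\gamma}$, while it costs only $O(l)$ in entropy. The remaining theorems are derived in Sections 4 and 5. Throughout, $c$ and $C$ are positive constants which may change from line to line.

## 2. Stream capture

### 2.1. Flows and networks

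A *flow* is a nonnegative function $f$ on the arcs with tail outside $S$, whose net outflow at each $y\notin S$ equals $\rho(y)$. Its cost is $\Phi(f):=\sum_ew(e)f(e)^\gamma$. A network $h$ corresponds to the flow which has value $A(y)$ on the arc $(y,h(y))$ and vanishes elsewhere. This flow has cost $H(h)$. The following fact is classical (see Zangwill [24]).

**Lemma 2.1.** *For every flow $f$ there is a network $h'$ which uses only arcs on which $f>0$ and satisfies $H(h')\le\Phi(f)$.*

*Proof.* The flows vanishing outside the support of $f$ form a polyhedron, defined by nonnegativity and by $\#(V\setminus S)$ linear equations. Hence $f$ is a convex combination of extreme points plus a nonnegative vector. Since $\Phi$ is concave and nondecreasing, some extreme point $f'$ has $\Phi(f')\le\Phi(f)$.

An extreme point has at most $\#(V\setminus S)$ nonzero coordinates. Every $y\notin S$ has an outgoing arc with $f'>0$, because $\rho(y)>0$. So it has exactly one, say $(y,h'(y))$. The map $h'$ has no cycle, since the total net outflow from the sites of a cycle would not be positive. Thus $h'$ is a network. By induction from the leaves, $f'$ is its flow. $\square$

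### 2.2. The gain from a capture

For each ordered pair $(u,v)$ of sites, fix a shortest path $\sigma(u,v)$ from $u$ to $v$. A *capture* along $(u,v)$ is a network $h'$ which agrees with $h$ except possibly at the first $\operatorname{dist}(u,v)$ sites of $\sigma(u,v)$. Define
$$g(u,v):=H(h)-\min_{h'}H(h')\ge0,\qquad \Gamma(x,r):=\max\{g(u,v):u,v\in B(x,r)\},$$
where the minimum is over captures along $(u,v)$. We write $w_y:=w(y,h(y))$.

**Lemma 2.2.** *If $b$ is a real number with $0<b\le A(u)$, then*
$$\begin{aligned}g(u,v)\ge{}&\sum_{y\in\pi(u)\setminus\pi(v)}w_y\bigl[A(y)^\gamma-(A(y)-b)^\gamma\bigr]\\&-\sum_{y\in\pi(v)\setminus\pi(u)}w_y\bigl[(A(y)+b)^\gamma-A(y)^\gamma\bigr]-\kappa b^\gamma\operatorname{dist}(u,v).\end{aligned}\tag{4}$$

*Proof.* If $u\in S$, the right-hand side is not positive, so let $u\notin S$. If $\sigma(u,v)$ meets $S$ before its end, stop it at the first outlet and replace $v$ by that outlet. This does not decrease the right-hand side.

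Starting from the flow of $h$, subtract $b$ along the stream from $u$, add $b$ along $\sigma$, and add $b$ along the stream from $v$. The result $f$ is nonnegative, because $A\ge b$ on $\pi(u)$. The net outflows outside $S$ are unchanged, so $f$ is a flow. By subadditivity of $s\mapsto s^\gamma$, the addition along $\sigma$ costs at most $\kappa b^\gamma\operatorname{dist}(u,v)$. Hence $H(h)-\Phi(f)$ is at least the right-hand side of (4).

The flow $f$ uses only arcs of $h$ and of $\sigma$. So the network given by Lemma 2.1 is a capture along the original pair $(u,v)$. $\square$

Define the *elevation* $z(x):=\sum_{y\in\pi(x)}w_yA(y)^{\gamma-1}$. By concavity, the first bracket in (4) is at least $\gamma bA(y)^{\gamma-1}$ and the second is at most this quantity. This gives the following.

**Corollary 2.2.1.** *If $0<b\le A(u)$, then*
$$\gamma b\,\bigl(z(u)-z(v)\bigr)\le\kappa b^\gamma\operatorname{dist}(u,v)+g(u,v).$$

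The next lemma concerns two streams which pass close to each other and then stay separate for a long time. We do not know which should capture the other, but one of the two captures is profitable. Put $c_0:=\gamma(1-\gamma)/(4\kappa)$.

**Lemma 2.3.** *Let $b,s>0$ and $0<\lambda\le1$. Suppose that*

(a) *$A(u)\ge b$ and $A(v)\ge b$;*

(b) *$\pi(u)\setminus\pi(v)$ contains at least $s$ sites of area at most $b/\lambda$;*

(c) *$\operatorname{dist}(u,v)\le c_0\lambda^2s$.*

*Then $\max\{g(u,v),g(v,u)\}\ge c_0\lambda^2b^\gamma s$.*

*Proof.* The coefficients $\binom{\gamma}{2k}$, $k\ge1$, are negative. So for $A\ge b$ the binomial series gives
$$2A^\gamma-(A+b)^\gamma-(A-b)^\gamma\ge\gamma(1-\gamma)b^2A^{\gamma-2}.$$
Add (4) for $(u,v)$ and for $(v,u)$, and keep only the sites in (b). We obtain
$$g(u,v)+g(v,u)\ge\gamma(1-\gamma)\lambda^{2-\gamma}b^\gamma s-2\kappa b^\gamma\operatorname{dist}(u,v)\ge2\kappa c_0\lambda^2b^\gamma s.\qquad\square$$

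### 2.3. The probability of a profitable capture

**Lemma 2.4.** *There is $C=C(D,\kappa)$ such that, for $r\ge1$, $s>0$ and $\beta\in(0,\infty]$,*
$$\mathbb P_\beta\bigl(\Gamma(x,r)\ge s\bigr)\le\exp(Cr-\beta s).$$

*Proof.* For a minimizer $\Gamma\equiv0$, so let $\beta<\infty$. Fix $u,v\in B(x,r)$, and map each network $h$ with $g(u,v)\ge s$ to a best capture $h'$ along $(u,v)$.

The two networks agree outside a fixed set of at most $2r$ sites, and all degrees are at most $\kappa$ by (2). So the map is at most $\kappa^{2r}$-to-one, and $\mathbb P_\beta(h)\le\kappa^{2r}e^{-\beta s}\mathbb P_\beta(h')$. Hence $\mathbb P_\beta(g(u,v)\ge s)\le\kappa^{4r}e^{-\beta s}$. There are at most $\kappa^2r^{2D}$ pairs $(u,v)$. $\square$

## 3. Proofs of Theorems 1.1 and 1.3

For $a>0$, let
$$T_a(x):=\#\{y\in\pi(x):A(y)<a\}.$$
Area increases downstream, so $T_a(x)$ is the number of steps the stream from $x$ takes to reach area $a$ or an outlet. Both theorems follow from a deterministic proposition.

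**Proposition 3.1.** *Let $1<\alpha<1+\gamma$. There is $K_1=K_1(D,\kappa,\gamma,\alpha)\ge1$ such that, for every network, every site $x$, every $a\ge1$ and every $t\ge K_1a^{1/D}$,*
$$T_a(x)\ge t\quad\Longrightarrow\quad\Gamma(x,4t)\ge t^\alpha.$$

We deduce the theorems before proving it.

*Proof of Theorems 1.1 and 1.3.* Put $K=2K_1$. Suppose that $L(x)=l>KA(x)^{1/D}$. Let $y$ be the source of a longest stream into $x$, and let $a=2A(x)$. Then
$$T_a(y)\ge l>KA(x)^{1/D}\ge K_1a^{1/D}.$$
Proposition 3.1 with $t=l$ gives $\Gamma(x,5l)\ge\Gamma(y,4l)\ge l^\alpha$. Theorem 1.1 now follows from Lemma 2.4.

With $t=KA(x)^{1/D}$, the proposition gives $u,v\in B(y,4t)$ with $g(u,v)\ge t^\alpha$. Since $\operatorname{dist}(u,v)\le8t$, this proves Theorem 1.3. $\square$

The idea behind the proposition is as follows. Consider a long stream of small area. If a larger river passes nearby, Lemma 2.3 applies to the two of them. If none does, the surrounding region has to be drained by many small streams, and two of these are close together. Lemma 2.3 applies to that pair provided they carry enough water. When they do not, we have found the same situation at a smaller scale.

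**Lemma 3.2.** *Let $m\ge1$ be an integer, and put $\varepsilon=2^{-m}$ and $\delta=c_0/(24m)$. There are $K_0,c_1>0$, depending only on $m,D,\kappa,\gamma$, with the following property. If $a\ge1$, $t\ge K_0a^{1/D}$ and $T_a(x)\ge t$, then*

(i) *$T_{\varepsilon a}(y)\ge\delta t$ for some $y\in B(x,2t)$, or*

(ii) *$\Gamma(x,2t)\ge c_1a^\gamma t$.*

*Proof.* Assume that (i) fails. The first $\lceil t\rceil$ sites of $\pi(x)$ lie in $B(x,t)$ and have area less than $a$. Fewer than $\delta t\le t/2$ of them have area less than $\varepsilon a$. So for some $b\in\{\varepsilon a,2\varepsilon a,4\varepsilon a,\dots,a/2\}$, the set $I$ of those with area in $[b,2b)$ has at least $s:=t/(2m)$ elements.

Let $u$ be the first site of $I$. Note that $c_0s/4=3\delta t$ and $B(u,3\delta t)\subseteq B(x,2t)$.

*Case 1: some $v\in B(u,3\delta t)$ has $A(v)\ge a$.* This includes the case where $v$ is an outlet. All sites of $\pi(v)$ have area at least $a$, so $I\subseteq\pi(u)\setminus\pi(v)$. Lemma 2.3 with $\lambda=1/2$ gives
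$$\Gamma(x,2t)\ge c_0b^\gamma s/4\ge3\delta\varepsilon^\gamma a^\gamma t.$$

*Case 2: every site of $B(u,3\delta t)$ has area less than $a$.* This ball then contains no outlet. So $3\delta t<\operatorname{diam}G$, and the lower bound in (2) is available for radii between $1$ and $3\delta t$.

For $y\in B(u,\delta t)$, define
$$y':=h^{T_{\varepsilon a}(y)}(y),\qquad y'':=h^{\lfloor\delta t\rfloor}(y').$$
Since (i) fails, $y'\in B(u,2\delta t)$. The stream from $y'$ to $y''$ therefore stays in $B(u,3\delta t)$. It has at least $\delta t$ sites, all with area in $[\varepsilon a,a)$.

Let $q:=c_0\varepsilon^2\delta t/2$, and take $K_0$ large enough that $q\ge2$. Choose a maximal subset of $B(u,2\delta t)$ whose points are at mutual distances greater than $q$. The balls of radius $q$ around these points cover $B(u,2\delta t)$. The balls of radius $q/2$ around them are disjoint and lie in $B(u,3\delta t)$. By (2), the number of points is at most
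$$N:=\kappa^2\bigl(12/(c_0\varepsilon^2)\bigr)^D.$$
Hence there is a set $Y\subseteq B(u,\delta t)$ such that all the points $y'$, $y\in Y$, lie in one ball of radius $q$, and
$$\#Y\ge\frac{(\delta t)^D}{\kappa N}\ge a.$$
The last inequality holds once $K_0$ is large enough.

Take any $y_1\in Y$. Since $\#\mathcal C(y_1'')\le A(y_1'')<a$, there is $y_2\in Y\setminus\mathcal C(y_1'')$. The stream from $y_2$ avoids $y_1''$, and so it avoids every site between $y_1'$ and $y_1''$. Also $\operatorname{dist}(y_1',y_2')\le2q=c_0\varepsilon^2\delta t$.

Apply Lemma 2.3 to the pair $(y_1',y_2')$, with $(\varepsilon a,\delta t,\varepsilon)$ in place of $(b,s,\lambda)$. This gives
$$\Gamma(x,2t)\ge c_0\delta\varepsilon^{2+\gamma}a^\gamma t.$$

In both cases (ii) holds with $c_1=c_0\delta\varepsilon^3$. $\square$

In this lemma $\delta$ decays only like $1/m$, while $\varepsilon$ decays exponentially. So on iterating alternative (i), we run out of area long before we run out of length.

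*Proof of Proposition 3.1.* Choose $\xi>0$ with $(1+\gamma)(1-\xi)>\alpha$. Then fix $m$ so large that
$$\delta^D\ge\varepsilon\qquad\text{and}\qquad\delta\ge(\varepsilon/\delta)^{\xi/D}.\tag{5}$$
Let $K_1\ge\max\{K_0,1\}$, and put $a_j=\varepsilon^ja$ and $t_j=\delta^jt$. By (5), $t_j\ge K_0a_j^{1/D}$ for all $j$.

The $k$th site of any stream has area at least $k$. Therefore
$$T_{a_j}(y)\ge t_j\quad\Longrightarrow\quad a_j>\max\{t_j,1\}.\tag{6}$$

Start with $x_0=x$. Given $x_j$ with $T_{a_j}(x_j)\ge t_j$, apply Lemma 3.2 to $(x_j,a_j,t_j)$. If alternative (i) holds, it supplies $x_{j+1}\in B(x_j,2t_j)$ with $T_{a_{j+1}}(x_{j+1})\ge t_{j+1}$, and we continue. Since $\varepsilon<\delta$, we have $a_j/t_j\to0$, so by (6) this cannot go on forever. Thus for some $j$ we have both $a_j>t_j$ and
$$\Gamma(x_j,2t_j)\ge c_1a_j^\gamma t_j\ge c_1t_j^{1+\gamma}.$$
As $\delta\le1/2$, the ball $B(x_j,2t_j)$ is contained in $B(x,4t)$.

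It remains to bound $t_j$ from below. From $a_j>t_j$ and $a\le t^D$ we get $(\varepsilon/\delta)^j>t/a\ge t^{-D}$. By (5), $\delta^j\ge t^{-\xi}$. Hence
$$\Gamma(x,4t)\ge c_1t^{(1-\xi)(1+\gamma)}.$$
Since $t\ge K_1$, this is at least $t^\alpha$ when $K_1$ is large enough. $\square$

**Remark 3.3.** A network which is stable under changes of a single link can have Hack exponent $1$. Take the grid $\{1,\dots,3k\}\times\{0,\dots,n\}$ with $\rho\equiv w\equiv1$ and outlets $(3i-1,0)$. Let each column $3i-1$ flow straight down, and let the sites on either side flow horizontally into it. Along these columns $L=1+A/3$.

No site of such a column can be redirected without creating a cycle. A side site can be redirected only to another side site, whose energy then rises by $2^\gamma-1$. An upward move saves nothing elsewhere. A downward move saves at most $3^\gamma-2^\gamma$. A move across the divide saves at most a sum of the positive numbers $2j^\gamma-(j+1)^\gamma-(j-1)^\gamma$ over multiples $j$ of $3$, whereas their sum over all $j\ge2$ is $2^\gamma-1$. So every single change raises the energy.

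## 4. Proof of Theorem 1.2

From now on we fix $\alpha=1+\gamma/2$ and allow $c$ and $C$ to depend on $\beta$. By Proposition 3.1 and Lemma 2.4, there is a constant $C_\beta$ such that
$$\mathbb P_\beta\bigl(T_a(x)\ge t\bigr)\le C_\beta e^{-t}\qquad\text{for }a\ge1,\ t\ge K_1a^{1/D}.\tag{7}$$

*Upper bounds.* Call $x\notin S$ a *head* if $A(x)\ge a$ and every other site of $\mathcal C(x)$ has area less than $a$. Distinct heads have disjoint basins, so there are at most $\kappa\,\#V/a$ heads. Every site with area in $[a,2a)$ is among the first $T_{2a}(x)$ sites of $\pi(x)$ for some head $x$. With $t=K_1(2a)^{1/D}$, it follows that
$$\#\{y:a\le A(y)<2a\}\le\frac{\kappa\,\#V}{a}\,t+\sum_{x\in V}T_{2a}(x)\mathbf 1_{\{T_{2a}(x)\ge t\}}.$$
By (7), the expectation of the right-hand side is at most $C\,\#V\,a^{1/D-1}$. Summing over $a,2a,4a,\dots$ gives the upper bound in (i).

By Theorem 1.1,
$$\mathbb P_\beta(X\notin S,\ L(X)\ge l)\le\mathbb P_\beta\bigl(X\notin S,\ A(X)\ge(l/K)^D\bigr)+\sum_{k\ge l}e^{C_0k-\beta k^\alpha}.$$
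This gives the upper bound in (ii).

*Lower bounds.* Let $t$ be the least integer with $t\ge K_1a^{1/D}$ and $C_\beta e^{-t}\le1/2$. Then $t\le Ca^{1/D}$, so $2t\le R$ when $a\le cR^D$.

Call $x$ *good* if $\operatorname{dist}(x,S)\ge R$ and $T_a(x)<t$. By (7), the expected number of good sites is at least $\#V/4$. For a good $x$, the $t$ sites $h^t(x),\dots,h^{2t-1}(x)$ lie in $B(x,2t)\setminus S$ and have area at least $a$. Each site belongs to at most $\kappa(2t)^D$ of the balls $B(x,2t)$. Hence
$$\mathbb P_\beta(X\notin S,\ A(X)\ge a)\ge\frac{t}{4\kappa(2t)^D}\ge c\,a^{1/D-1}.$$
By (3), $A(x)\ge\kappa^2l^D$ implies $L(x)\ge l$. This gives the lower bound in (ii). $\square$

## 5. Proofs of Theorems 1.4 and 1.5

In this section $D=d$ and $\rho\equiv w\equiv\nu\equiv1$.

### 5.1. Proof of Theorem 1.4

The measure $\mathbb P$ is translation invariant. The events $\{A(x)<a\}$, $\{L(x)=l\}$ and $\{T_a(x)\ge t\}$ depend on finitely many links, as does the presence of any given cycle. The probability that an outlet falls in a given finite set tends to $0$.

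So $\mathbb P$ has no cycles, and it inherits (7) and the bounds of Theorems 1.1 and 1.2. In particular, all basins are almost surely finite.

Let $N_r$ be the number of trees meeting $B(0,r)$, for integer $r$. Let $E_r$ be the event that $T_{r^d}(x)<K_1r$ for all $x\in B(0,r)$. By (7) and the Borel–Cantelli lemma, almost surely $E_r$ holds for all large $r$.

On $E_r$, each of the $N_r$ trees contains at least $r$ sites of area at least $r^d$ in $B(0,(K_1+2)r)$. By Theorem 1.2(i),
$$\mathbb E[N_r\mathbf 1_{E_r}]\le r^{-1}\cdot Cr^d\cdot r^{1-d}=C.$$
Fatou's lemma shows that the number of trees has finite mean. This proves part (i).

For part (ii), we show that a large river collects all the water near it. Fix $\Lambda\ge1$. Call $y$ an *$r$-trunk* if $\pi(y)$ begins with $\lceil r/\Lambda\rceil$ sites whose areas lie in $[r^d,\Lambda r^d)$. Denote the last of these sites by $y^*$. Put $\alpha'=1+\gamma/4$.

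**Lemma 5.1.** *Let $\gamma\ge1-1/d$. There are $\mu\in(0,1)$ and $r_0$, depending only on $d,\gamma,\Lambda$, such that the following holds for every network on $\mathbb T_n$ and every $r\ge r_0$. If $y$ is an $r$-trunk and $\Gamma(y,5K_1r)\le r^{\alpha'}$, then $B(y,\mu r)\subseteq\mathcal C(y^*)$.*

*Proof.* Put $\theta=1-\gamma\le1/d$ and $C_1=(\kappa+1)/\gamma$. Define $\varepsilon$, $\zeta$ and $J$ by
$$\varepsilon^{-\theta}=2C_1,\qquad 2\zeta=c_0\varepsilon^2/\Lambda^3,\qquad J=(8C_1+1)/\zeta.$$
Choose $\mu>0$ so small that
$$\log\frac1{2JK_1\mu}>16\,C_1K_1J.\tag{8}$$
In particular $\mu\le\zeta$. Write $a=r^d$ and $q=\mu r$.

For large $r$, the bound on $\Gamma$ has two consequences. First, since $r^{\alpha'}<(K_1q)^\alpha$, Proposition 3.1 gives
$$T_b(x)<K_1b^{1/d}\qquad\text{for }x\in B(y,r),\ q^d\le b\le a.\tag{9}$$
Second, since $r^{\alpha'}\le q^{1+d\gamma}$, Corollary 2.2.1 gives
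$$z(u)-z(v)\le C_1s\,b^{-\theta}\tag{10}$$
whenever $u,v\in B(y,5K_1r)$, $q^d\le b\le A(u)$ and $s\ge\max\{\operatorname{dist}(u,v),q\}$.

Fix $x\in B(y,q)$. Put $x_k=h^k(x)$ and $\tau=T_{\varepsilon a}(x)$. By (9), $\tau<K_1r$.

*Step 1.* We claim that, for $q\le k<\tau$ and $q^d\le b\le A(x_k)$,
$$\Sigma_k:=\sum_{i=k}^{\tau-1}A(x_i)^{-\theta}\le8C_1k\,b^{-\theta}.\tag{11}$$
We have $\operatorname{dist}(x_k,y)\le2k$ and $\operatorname{dist}(y,x_\tau)\le2k+(\tau-k)$. Applying (10) to $(x_k,y)$ and to $(y,x_\tau)$ gives
$$\Sigma_k=z(x_k)-z(x_\tau)\le2C_1k\,b^{-\theta}+2C_1k\,a^{-\theta}+C_1(\tau-k)a^{-\theta}.$$
The last term equals $\frac12(\tau-k)(\varepsilon a)^{-\theta}$, which is at most $\Sigma_k/2$. Since $b\le a$, (11) follows.

*Step 2.* We show that $\tau\le\zeta r$. Suppose not, and put $k_0=\lceil K_1q\rceil$ and $k_1=\lfloor r/J\rfloor$. For large $r$ we have $k_0\le2K_1q$, and so
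$$\frac{k_1+1}{k_0}\ge\frac1{2JK_1\mu}.\tag{12}$$
In particular $k_0\le k_1<\tau$.

Suppose that $A(x_k)\ge(Jk)^d$ for some $k\in[k_0,k_1]$. Take $b=(Jk)^d\le a$ in (11). Using $\theta\le1/d$, we get
$$\tau-k\le a^\theta\Sigma_k\le8C_1k(a/b)^{1/d}=8C_1r/J.$$
Thus $\tau\le(8C_1+1)r/J=\zeta r$, contrary to our assumption.

Hence $A(x_k)<(Jk)^d$ for all $k\in[k_0,k_1]$. By (9), $A(x_{k_0})\ge q^d$, so we may use (11) with $k=k_0$ and $b=q^d$. Since $d\theta\le1$ and $q\le Jk$,
$$\sum_{k=k_0}^{k_1}\frac{q}{Jk}\le\sum_{k=k_0}^{k_1}\Bigl(\frac q{Jk}\Bigr)^{d\theta}\le q^{d\theta}\Sigma_{k_0}\le8C_1k_0\le16C_1K_1q.$$
So $\log((k_1+1)/k_0)\le16C_1K_1J$. This contradicts (8) and (12).

*Step 3.* We now have $A(x_\tau)\ge\varepsilon a$ and $\operatorname{dist}(y,x_\tau)\le2\zeta r$. If $x\notin\mathcal C(y^*)$, then $\pi(x_\tau)$ avoids the stream from $y$ to $y^*$. Apply Lemma 2.3 to $(y,x_\tau)$ with $b=\varepsilon a$, $s=r/\Lambda$ and $\lambda=\varepsilon/\Lambda$. It gives $\Gamma(y,5K_1r)\ge c\,r^{1+d\gamma}$, which is impossible for large $r$. $\square$

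We return to part (ii). The event that $y$ is an $r$-trunk and $B(y,\mu r)\not\subseteq\mathcal C(y^*)$ depends on finitely many links. So Lemmas 5.1 and 2.4 give, for $r\ge r_0$,
$$\mathbb P\bigl(y\text{ is an }r\text{-trunk},\ B(y,\mu r)\not\subseteq\mathcal C(y^*)\bigr)\le\exp(Cr-\beta r^{\alpha'}).\tag{13}$$

Suppose that with positive probability there are at least two trees, and let $\mathbb Q$ be $\mathbb P$ conditioned on this event. Then $\mathbb Q$ is translation invariant. It satisfies (7), (13) and the upper bound of Theorem 1.2(i), up to a constant factor.

It also satisfies the lower bound of Theorem 1.2(i). Indeed, let $t=\lceil K_1a^{1/d}\rceil$ with $a$ large. If $T_a(0)<t$, then $B(0,2t)$ contains $t$ sites of area at least $a$. Hence $\#B(0,2t)\,\mathbb Q(A(0)\ge a)\ge t/2$.

We may therefore choose $\Lambda$ so that $\mathbb Q(r^d\le A(0)<\Lambda r^d)\ge c\,r^{1-d}$ for large $r$. Let $M$ be the number of sites of $\pi(0)$ with area in $[r^d,\Lambda r^d)$. By translation invariance,
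$$\mathbb E_{\mathbb Q}M=\mathbb E_{\mathbb Q}\bigl[A(0);\ r^d\le A(0)<\Lambda r^d\bigr]\ge cr.$$
Also $M\le T_{\Lambda r^d}(0)$, so $\mathbb E_{\mathbb Q}M^2\le Cr^2$ by (7). By the Paley–Zygmund inequality, $\mathbb Q(M\ge cr/2)$ is bounded away from $0$.

Enlarge $\Lambda$ so that $1/\Lambda\le c/2$. Using (7) once more, the $\mathbb Q$-probability that $B(0,K_1r)$ contains an $r$-trunk is bounded away from $0$ for large $r$. By (13), so is the probability that some ball $B(y,\mu r)$ with $y\in B(0,K_1r)$ lies in a single tree.

Cover $B(0,K_1r)$ by a bounded number of balls of radius $\mu r/2$. The one containing $y$ lies inside $B(y,\mu r)$. By translation invariance,
$$\liminf_{r\to\infty}\mathbb Q\bigl(B(0,\mu r/2)\text{ lies in a single tree}\bigr)>0.$$
But these events decrease to the event that there is only one tree, which has $\mathbb Q$-probability $0$. This contradiction proves part (ii). $\square$

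### 5.2. Proof of Theorem 1.5

Here $\gamma=1-1/d$, so that $m\cdot(m^d)^\gamma=m^d$. Let $m^de(m)$ be the minimum energy on the cube $\{0,\dots,m-1\}^d$ with its outlet at the corner $0$. In particular $e(1)=0$.

We use two observations. By Lemma 2.1, any way of carrying all the rain to the outlet along paths costs at least the minimum energy; each path is stopped when it first meets the outlet. By subadditivity, the cost of a routing done in stages is at most the sum of the costs of the stages.

**Lemma 5.2.** *Let $m$ and $k$ be powers of $2$, and let $n=mk$. There is $C=C(d)$ such that, for every network on $\mathbb T_n$,*
$$e(n)\le e(m)+e(k),\tag{14}$$
$$e(m)\le n^{-d}\sum_{x}\min\{A(x),m^d\}^\gamma+C,\tag{15}$$
$$e(k)\le n^{-d}\sum_{x:A(x)\ge m^d}A(x)^\gamma+C\Bigl(\frac1{mn^d}\sum_{x:A(x)<m^d}A(x)\Bigr)^{\gamma}+C.\tag{16}$$
*All the sums exclude the outlet.*

*Proof.* For (14), split the cube of side $n$ into $k^d$ cubes of side $m$, and drain each optimally to its corner. This costs $n^de(m)$. Then drain the corners along an optimal network of side $k$, dilated by $m$. This costs $m\cdot m^{d\gamma}k^de(k)=n^de(k)$.

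For (15), take a cube of side $m$ in $\mathbb T_n$. Let the rain falling in it follow $h$ until it reaches the outlet or a boundary site of the cube. This costs at most the sum of $\min\{A(x),m^d\}^\gamma$ over the sites of the cube other than the outlet.

Assign each boundary site to one face. Within each face, at stage $j=0,1,\dots,\log_2m-1$, move the water from the corners of the dyadic subcubes of side $2^j$ to the corners of those of side $2^{j+1}$. There are $(m/2^j)^{d-1}$ such moves. They have length at most $d2^j$ and total mass at most $m^d$. By concavity, stage $j$ costs at most
$$d\,2^j\,(m/2^j)^{(d-1)(1-\gamma)}\,m^{d\gamma}=d\,m^d(2^j/m)^{1/d}.$$
The sum over $j$ is at most $Cm^d$.

The water now sits at no more than $2d+1$ points, and moving it to the corner of the cube costs at most $Cm^d$. Averaging over the position of the cube gives (15).

For (16), we may assume $k\ge2$. Let $U$ be uniform on $\{0,\dots,m-1\}^d$, and map $\mathbb T_n$ to $\mathbb T_k$ by $x\mapsto\lfloor(x+U)/m\rfloor$. Send mass $m^{-d}$ along the image of the stream from each site. This carries unit rain from every site of $\mathbb T_k$ to one outlet.

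Each link is mapped to an arc with probability $1/m$, and to a point otherwise. By subadditivity, the links of area at least $m^d$ have expected cost at most
$$m^{-1-d\gamma}\sum_{x:A(x)\ge m^d}A(x)^\gamma.$$
The other links put an expected total flow of $m^{-1-d}\sum_{x:A(x)<m^d}A(x)$ on at most $2dk^d$ arcs. By concavity, their expected cost is at most $(2dk^d)^{1-\gamma}$ times the $\gamma$th power of this total.

Dividing by $k^d$ bounds the minimum energy per site on $\mathbb T_k$ by the first two terms in (16). By (15), applied on $\mathbb T_k$ with a cube of side $k$, that minimum is at least $e(k)-C$. $\square$

*Proof of Theorem 1.5.* Let $F(a):=\mathbb E_\beta[A(X)^\gamma;\ A(X)<a]$, so that $F(\infty)=n^{-d}\,\mathbb E_\beta H$.

There are at most $(2d)^{n^d}$ networks, so $\mathbb E_\beta H\le\min H+Cn^d/\beta$. The cube is a subgraph of the torus, so $\min H\le n^de(n)$. With (14), this gives
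$$F(\infty)\le e(n)+C\le e(m)+e(k)+C.\tag{17}$$

By the upper bound in Theorem 1.2(i),
$$m^{d\gamma}\,\mathbb P_\beta(m^d\le A(X)<\infty)\le C,\qquad\mathbb E_\beta[A(X);\ A(X)<m^d]\le Cm.$$
Taking expectations in (15) and (16), and using Jensen's inequality, we get
$$F(m^d)\ge e(m)-C,\qquad F(\infty)-F(m^d)\ge e(k)-C.\tag{18}$$

Comparing (17) with (18) shows that
$$|F(m^d)-e(m)|\le C\qquad\text{and}\qquad|e(mk)-e(m)-e(k)|\le C.$$
By the second bound, the sequence $e(2^j)$ is additive up to a bounded error. Applying Fekete's lemma to $e(2^j)+C$ and to $e(2^j)-C$, we find a number $c_d$ such that
$$e(m)=(d-1)c_d\log m+O(1)$$
along powers of $2$. This number is defined through $e$ alone, so it depends only on $d$. The claim about $\min H$ follows from $\min H\le n^de(n)$ and from (15) with $m=n$.

Theorem 1.2(i) also gives $F(2^da)-F(a)\le C$. Hence $F(a)=\gamma c_d\log a+O(1)$ for all $1\le a\le n^d$. Finally,
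$$\begin{aligned}\gamma\int_1^as^{\gamma-1}\,\mathbb P_\beta\bigl(s<A(X)<\infty\bigr)\,ds&=\mathbb E_\beta\bigl[\min\{A(X),a\}^\gamma-1;\ X\notin S\bigr]\\&=F(a)+O(1).\end{aligned}$$
This is the required estimate. The lower bound in Theorem 1.2(i) shows that $c_d>0$. $\square$
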